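\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[Hyperbolicity of time-like extremal graphs]
{A short proof of the hyperbolicity of time-like extremal graphs in Minkowski spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of X.~Duan: time-like extremal graphs of
dimension $1+n$ and codimension $m$ in Minkowski space are governed by a system
$$
\partial_tW+\sum_{j=1}^nA_j(W)\partial_jW=0,\qquad
W(t,x)\in\R^{n+m+\binom{n+m}{n}},
$$
whose matrices are symmetric and linear in $W$. We treat $W$ as a pair made of
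the normal velocity and a tangent $n$-vector. The $n$-vector is carried by the
flow of the velocity, and this fact replaces the computations with minors in the
original proof.
\end{abstract}

\maketitle

\section*{Introduction}

Let $n,m\ge1$, and let $\eta$ be the Minkowski metric of signature
$(-,+,\dots,+)$ on $\R^{1+n+m}$. A map $X$ from an open set
$\Omega\subset\R\times\R^n$ to $\R^{1+n+m}$ induces the metric
$G_{\mu\nu}=\eta(\partial_\mu X,\partial_\nu X)$, where $0\le\mu,\nu\le n$ and
$\partial_0=\partial_t$. The surface $X$ is \emph{time-like} when
$G=\det(G_{\mu\nu})<0$. It is \emph{extremal} when, in addition, it solves the
Euler--Lagrange equations of the area $\iint\sqrt{-G}$, which are
\begin{equation}\label{eq:ext}
\partial_\mu\big(\sqrt{-G}\,G^{\mu\nu}\partial_\nu X\big)=0,
\qquad (G^{\mu\nu})=(G_{\mu\nu})^{-1}.
\end{equation}
Repeated indices are summed, and $i,j$ always run from $1$ to $n$. We are
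concerned with graphs
\begin{equation}\label{eq:graph}
X(t,x)=(t,x,f(t,x)),\qquad f(t,x)\in\R^m .
\end{equation}
For a graph, $G$ depends only on
$(V,F)=(\partial_tf,\nabla f)\in\R^m\times\R^{m\times n}$. We write $\cU$ for the
open set of pairs $(V,F)$ with $G<0$.

Our aim is a short proof of the main theorem of Duan \cite{Du}. We state it
together with the correspondence, in both directions, between surfaces and
solutions.

\begin{theorem}\label{main}
Let $q=n+m+\binom{n+m}{n}$. There are symmetric $q\times q$ matrices $A_j(W)$,
linear in $W\in\R^q$, and a smooth embedding $\cW$ of $\cU$ onto a relatively open
subset of an algebraic set $\cM\subset\R^q$, such that the system
\begin{equation}\label{eq:sys}
\partial_tW+\sum_{j=1}^nA_j(W)\partial_jW=0
\end{equation}
has the following properties.
\begin{enumerate}
\item[(i)] A time-like $C^2$ graph over $\Omega$ is extremal if and only if its
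lift $W=\cW(\partial_tf,\nabla f)$ solves \eqref{eq:sys} in $\Omega$.
\item[(ii)] Let $W$ be a $C^1$ solution on $[0,t_*]\times\R^n$, with $W$ and
$\nabla W$ bounded. If $W(0,\cdot)$ takes its values in $\cM$, so does $W$. If
$W(0,\cdot)=\cW(f_1,\nabla f_0)$ with $f_0\in C^2$ and $f_1\in C^1$, then $W$ is
the lift of a unique time-like extremal $C^2$ graph with $f=f_0$ and
$\partial_tf=f_1$ at $t=0$.
\item[(iii)] For $s>n/2+1$, the system is locally well-posed in
$H^s=W^{s,2}(\R^n)$, and also in $\overline W+H^s$ for every constant
$\overline W\in\R^q$.
\end{enumerate}
\end{theorem}

The proof in \cite{Du} follows a method used earlier in elastodynamics
\cite{Qin} and for the Born--Infeld equations \cite{Br}. All the minors of
$\nabla f$ become unknowns of an enlarged system of conservation laws with a
convex entropy, and \eqref{eq:sys} is a non-conservative form of that system. The
longest step is the return to surfaces. It requires evolution equations for the
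differential constraints and for two families of quadratic relations between
minors.

We reach the same system directly (see Remark \ref{rem:duan}). The unknown is
$W=(u,b)$, where $u$ is the normal velocity of a time slice and $b$ is a multiple
of its tangent $n$-vector. One equation says that $b$ is transported by $u$, and
the other is its transpose. A flow maps $n$-planes to $n$-planes, and tangent
planes to tangent planes. So neither the relations between minors nor the
differential constraints call for a computation. The two remaining constraints
solve a linear system which is symmetric as it stands.

Several ingredients come from earlier work. The equations of Section
\ref{sec:frame} are those of the normal gauge of Bordemann and Hoppe
\cite{BH,Ho}, written in graph coordinates. Strings are described by a velocity
and a transported vector field in \cite{BD}. Lemma \ref{lem:flow} is the
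$n$-vector form of Cauchy's classical formula for vorticity or for a frozen-in
magnetic field. The idea of propagating the last two constraints by a linear
system of acoustic type is taken from \cite{Du}. No result of these papers is
used below. Besides basic exterior algebra and ordinary differential equations,
we rely only on the general local theory of symmetric hyperbolic systems, which
gives (iii) just as it does in \cite{Du}.

\section{Extremal graphs in the normal frame}\label{sec:frame}

Let $N=n+m$, let $e_1,\dots,e_N$ be the standard basis of the Euclidean space
$\R^N$, and write $w_j=w\cdot e_j$ for $w\in\R^N$. Given a graph
\eqref{eq:graph}, set
$$
Z=(x,f),\qquad T_i=\partial_iZ,\qquad g_{ij}=T_i\cdot T_j,\qquad
g=\det(g_{ij}),\qquad (g^{ij})=(g_{ij})^{-1}.
$$
Note that $T_i\cdot e_j=\delta_{ij}$ and $\partial_tZ=(0,V)$. The \emph{normal
velocity} $u\in\R^N$ is the component of $\partial_tZ$ orthogonal to
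$T_1,\dots,T_n$. The difference $u-\partial_tZ$ is a combination of the $T_j$,
whose coefficients can be read off its first $n$ coordinates. Thus
\begin{equation}\label{eq:DZ}
u=\partial_tZ+u_jT_j=DZ,\qquad\text{where } D=\partial_t+u_j\partial_j .
\end{equation}
The frame $(D,\partial_1,\dots,\partial_n)$ has determinant $1$, and
$DX=(1,u)$, $\partial_iX=(0,T_i)$. In this frame the induced metric is block
diagonal, with blocks $|u|^2-1$ and $(g_{ij})$. Hence the graph is time-like
exactly when $|u|<1$. In that case we define $\tau>0$ by
\begin{equation}\label{eq:tau}
|u|^2+\tau^2g=1 .
\end{equation}

\begin{lemma}\label{lem:frame}
A time-like $C^2$ graph is extremal if and only if
\begin{equation}\label{eq:normal}
D\tau=\tau\,\partial_ju_j,\qquad
Du=\tau\,\partial_j\big(\tau g g^{ij}T_i\big).
\end{equation}
\end{lemma}

\begin{proof}
The block form gives $\sqrt{-G}=\tau g$ and
$$
\sqrt{-G}\,G^{\mu\nu}\partial_\mu\otimes\partial_\nu
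=-\tau^{-1}D\otimes D+\tau gg^{ij}\partial_i\otimes\partial_j .
$$
So the time and space components of \eqref{eq:ext} are
$$
\partial_t\Big(\frac1\tau\Big)+\partial_j\Big(\frac{u_j}\tau\Big)=0,\qquad
\partial_t\Big(\frac u\tau\Big)+\partial_j\Big(\frac{u_ju}\tau\Big)
=\partial_j\big(\tau gg^{ij}T_i\big).
$$
The first equation means $D\tau=\tau\partial_ju_j$. When it holds, the left side
of the second one is $\tau^{-1}Du$.
\end{proof}

\section{Lifting to the exterior algebra}

\subsection{Notation}

We give $\Lambda^k=\Lambda^k\R^N$ its usual inner product,
$$
\langle a_1\wedge\dots\wedge a_k,\;c_1\wedge\dots\wedge c_k\rangle
=\det(a_p\cdot c_r)_{1\le p,r\le k}.
$$
For $z\in\R^N$, the adjoint of $c\mapsto z\wedge c$ is the contraction
$$
\iota_z(a_1\wedge\dots\wedge a_k)=\sum_{p=1}^k(-1)^{p-1}(z\cdot a_p)\,
a_1\wedge\dots\wedge\widehat{a_p}\wedge\dots\wedge a_k ,
$$
which vanishes on $\Lambda^0=\R$. We abbreviate $\iota_{e_j}$ to $\iota_j$, and
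recall the rules
\begin{equation}\label{eq:rules}
\iota_z(w\wedge c)=(z\cdot w)\,c-w\wedge\iota_zc,\qquad
\iota_z\iota_w=-\iota_w\iota_z .
\end{equation}
An $n$-vector of the form $b=a_1\wedge\dots\wedge a_n$ is called
\emph{decomposable}. For such a $b$, the formula for the contraction shows that
$\iota_zb=0$ if $z$ is orthogonal to all the $a_i$, and conversely when $b\ne0$.
It also gives
\begin{equation}\label{eq:replace}
w\wedge\iota_jb=\sum_{i=1}^n(a_i\cdot e_j)\;
a_1\wedge\dots\wedge a_{i-1}\wedge w\wedge a_{i+1}\wedge\dots\wedge a_n .
\end{equation}

\subsection{The symmetric system}

We identify $\R^q$ with $\R^N\times\Lambda^n$ by means of an orthonormal basis.
For any $W=(u,b)$ in this space, define $B_j(b):\R^N\to\Lambda^n$ and $A_j(W)$ by
$$
B_j(b)\,w=w\wedge\iota_jb,\qquad
A_j(W)=u_jI_q-\begin{pmatrix}0&B_j(b)^T\\ B_j(b)&0\end{pmatrix}.
$$
The matrices $A_j(W)$ are symmetric and linear in $W$. With
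$D=\partial_t+u_j\partial_j$ as before, the system \eqref{eq:sys} reads
\begin{align}
w\cdot Du&=\langle w\wedge\iota_jb,\partial_jb\rangle
\qquad\text{for all }w\in\R^N,\label{eq:u}\\
Db&=\partial_ju\wedge\iota_jb.\label{eq:b}
\end{align}

\subsection{The lift of a graph}

The quantities $T_i$, $u$ and $\tau$ of Section \ref{sec:frame} are smooth
functions of $(V,F)\in\cU$. We put
$$
\theta=T_1\wedge\dots\wedge T_n,\qquad \cW(V,F)=(u,\tau\theta),
$$
so that $|\theta|^2=g$, and
$$
\cM=\big\{(u,b):\ b\text{ is decomposable},\ \ \iota_ub=0,\ \
|u|^2+|b|^2=1\big\}.
$$
This set is algebraic, since decomposability is expressed by the Pl\"ucker
equations. Let $\cM_+$ be the part of $\cM$ where
$\langle b,e_1\wedge\dots\wedge e_n\rangle>0$.

\begin{lemma}\label{lem:embed}
The map $\cW$ is a smooth embedding with image $\cM_+$. The preimage of
$(u,b)\in\cM_+$ is the only pair $(V,F)$ such that
\begin{equation}\label{eq:inverse}
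b=\tau\theta\ \text{ for some }\tau>0,\qquad u=(0,V)+u_jT_j .
\end{equation}
\end{lemma}

\begin{proof}
The coordinate of $\theta$ along $e_1\wedge\dots\wedge e_n$ is $1$, and each entry
of $F$ is, up to sign, another coordinate of $\theta$. Hence \eqref{eq:inverse}
determines $\tau=\langle b,e_1\wedge\dots\wedge e_n\rangle$, then $F$, then $V$,
as rational functions of $(u,b)$ that are smooth where $\tau>0$. By \eqref{eq:DZ}
they form a left inverse of $\cW$, so $\cW$ is an embedding. Its image lies in
$\cM_+$ by \eqref{eq:tau} and because $u\perp T_i$.

Conversely, let $(u,b)\in\cM_+$. The plane spanned by the factors of $b$ projects
isomorphically onto $\R^n$, so it is the graph of a matrix $F$. Then
\eqref{eq:inverse} holds for some $V$. The two equations defining $\cM$ say that
$u\perp T_i$ and that \eqref{eq:tau} holds. Thus $(V,F)\in\cU$ and
$(u,b)=\cW(V,F)$.
\end{proof}

The next proposition shows that, for a lift, \eqref{eq:u}--\eqref{eq:b} is
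equivalent to \eqref{eq:normal}. With Lemma \ref{lem:frame}, it proves part (i)
of Theorem \ref{main}.

\begin{proposition}\label{prop:lift}
The lift $(u,b)$ of any time-like $C^2$ graph satisfies, for each fixed
$w\in\R^N$,
\begin{align}
Db-\partial_ju\wedge\iota_jb&=(D\tau-\tau\,\partial_ju_j)\,\theta,\label{eq:id1}\\
\langle w\wedge\iota_jb,\partial_jb\rangle
&=\tau\,w\cdot\partial_j\big(\tau gg^{ij}T_i\big).\label{eq:id2}
\end{align}
\end{proposition}

\begin{proof}
Since $T_i\cdot e_j=\delta_{ij}$, formula \eqref{eq:replace} says that
$w\wedge\iota_j\theta$ is the product $\theta$ with its factor $T_j$ replaced by
$w$. Differentiating \eqref{eq:DZ} gives
$DT_i=\partial_iu-(\partial_iu_j)T_j$. By the Leibniz rule,
$$
D\theta=DT_i\wedge\iota_i\theta
=\partial_iu\wedge\iota_i\theta-(\partial_iu_i)\,\theta ,
$$
and \eqref{eq:id1} follows because $b=\tau\theta$. Next,
$$
\langle w\wedge\iota_j\theta,\theta\rangle=gg^{ij}\,w\cdot T_i,\qquad
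\partial_j(w\wedge\iota_j\theta)=0 .
$$
The first formula is the expansion of a determinant along its $j$th row. The
second is Piola's identity. Its left side is the sum, over $i\ne j$, of the
products with $w$ in place $j$ and $\partial_i\partial_jZ$ in place $i$, and the
terms $(i,j)$ and $(j,i)$ cancel. Therefore
$$
w\cdot\partial_j\big(\tau gg^{ij}T_i\big)
=\partial_j\langle w\wedge\iota_j\theta,b\rangle
=\langle w\wedge\iota_j\theta,\partial_jb\rangle .
$$
Multiplying by $\tau$ gives \eqref{eq:id2}.
\end{proof}

\begin{remark}\label{rem:duan}
The following dictionary is not needed in the proof. Write
$u=(v,-d)\in\R^n\times\R^m$. For $A=\{\alpha_1<\dots<\alpha_k\}$ and
$I=\{i_1<\dots<i_k\}$, replace each $e_{i_p}$ by $e_{n+\alpha_p}$ in
$e_1\wedge\dots\wedge e_n$, and let $m_{A,I}$ be the coordinate of $b$ along the
result. For a lift, $m_{A,I}$ is $\tau$ times the minor of $F$ with rows $A$ and
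columns $I$. These are the unknowns of \cite[Section 3.2]{Du}. Expanding
\eqref{eq:b} in this basis, with
$e_j\wedge\iota_ib=\delta_{ij}b-\iota_i(e_j\wedge b)$, gives the equations written
there for $\tau=m_{\emptyset,\emptyset}$ and $m_{A,I}$. The equations for $v$ and
$d$ then agree by symmetry.
\end{remark}

\section{Properties of the lifted system}

In Sections \ref{sec:transport}--\ref{sec:return}, $W=(u,b)$ is any $C^1$
solution of \eqref{eq:u}--\eqref{eq:b} on $[0,t_*]\times\R^n$ with $W$ and
$\nabla W$ bounded. By the equations, $\partial_tW$ is bounded too.

\subsection{Transport of the $n$-vector}\label{sec:transport}

We regard $u$ and $b$ as functions of $t$ and $z=(x,y)\in\R^n\times\R^m$ that do
not depend on $y$. The vector field $u$ then has a $C^1$ flow
$\Phi_t:\R^N\to\R^N$, $0\le t\le t_*$, and $D$ is the derivative along its
trajectories.

\begin{lemma}\label{lem:flow}
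If $b(0,z)=a_1\wedge\dots\wedge a_n$ at a point $z$, then
$$
b(t,\Phi_t(z))=d\Phi_t(z)a_1\wedge\dots\wedge d\Phi_t(z)a_n .
$$
\end{lemma}

\begin{proof}
The vectors $a_i(t)=d\Phi_t(z)a_i$ satisfy $\dot a_i=(a_i\cdot e_j)\partial_ju$,
where $\partial_ju$ is evaluated at $(t,\Phi_t(z))$. By \eqref{eq:replace}, their
product $c(t)$ solves the linear differential equation
$\dot c=\partial_ju\wedge\iota_jc$. By \eqref{eq:b}, so does $b(t,\Phi_t(z))$, and
the two agree at $t=0$.
\end{proof}

\subsection{Preservation of the constraints}

\begin{proposition}\label{prop:M}
If $W(0,\cdot)$ takes its values in $\cM$, then so does $W$.
\end{proposition}

\begin{proof}
Since $\Phi_t$ is onto, Lemma \ref{lem:flow} shows that $b$ is decomposable
everywhere. It remains to prove that
$$
\lambda=\tfrac12\big(|u|^2+|b|^2-1\big)\qquad\text{and}\qquad\omega=\iota_ub
$$
vanish. Taking $w=u$ in \eqref{eq:u}, and using \eqref{eq:b}, we get
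\begin{equation}\label{eq:lambda}
D\lambda=\langle u\wedge\iota_jb,\partial_jb\rangle
+\langle\partial_ju\wedge\iota_jb,b\rangle
=\langle\iota_jb,\partial_j\omega\rangle .
\end{equation}
At a given point, write $b=a_1\wedge\dots\wedge a_n$. Then
$a_i\wedge\iota_jb=(a_i\cdot e_j)\,b$ by \eqref{eq:replace}. Taking $w=a_i$ in
\eqref{eq:u}, we see that $Du-\langle b,\partial_jb\rangle e_j$ is orthogonal to
every $a_i$. Hence
$$
\iota_{Du}b=\langle b,\partial_jb\rangle\,\iota_jb .
$$
On the other hand, \eqref{eq:b} and \eqref{eq:rules} give
$\iota_uDb=(u\cdot\partial_ju)\,\iota_jb+\partial_ju\wedge\iota_j\omega$. The sum
of these two identities is
\begin{equation}\label{eq:omega}
D\omega=(\partial_j\lambda)\,\iota_jb+\partial_ju\wedge\iota_j\omega .
\end{equation}

Equations \eqref{eq:lambda} and \eqref{eq:omega} form a linear symmetric system
for $(\lambda,\omega)$. Its energy $E=\frac12(\lambda^2+|\omega|^2)$ satisfies
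$\partial_tE+\partial_jQ_j=R$, with
$$
Q_j=u_jE-\lambda\langle\iota_jb,\omega\rangle,\qquad
R=E\,\partial_ju_j-\lambda\langle\iota_j\partial_jb,\omega\rangle
+\langle\partial_ju\wedge\iota_j\omega,\omega\rangle .
$$
The function $E$ is bounded, and $|Q|+|R|\le CE$ for a constant $C$. The weight
$\chi(x)=\exp(-\sqrt{1+|x|^2})$ satisfies $|\nabla\chi|\le\chi$, so
$$
\frac{d}{dt}\int\chi E\,dx=\int(Q\cdot\nabla\chi+\chi R)\,dx\le C\int\chi E\,dx .
$$
Since $E=0$ at $t=0$, Gronwall's lemma gives $E\equiv0$.
\end{proof}

\subsection{Return to the surface}\label{sec:return}

The next proposition completes the proof of part (ii) of Theorem \ref{main}.

\begin{proposition}\label{prop:return}
If $W(0,\cdot)=\cW(f_1,\nabla f_0)$, then $W$ is the lift of a unique time-like
extremal $C^2$ graph with Cauchy data $(f_0,f_1)$.
\end{proposition}

\begin{proof}
As $u$ does not depend on $y$, its flow has the form
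$\Phi_t(x,y)=(\phi_t(x),y+\psi_t(x))$. Here $\phi_t$ is the flow of
$(u_1,\dots,u_n)$, so it is a diffeomorphism of $\R^n$ with $\det d\phi_t>0$.
Define $f(t,\cdot)=(f_0+\psi_t)\circ\phi_t^{-1}$. This function is $C^1$ in
$(t,x)$, it equals $f_0$ at $t=0$, and $Z=(x,f)$ satisfies
$$
Z(t,\phi_t(x))=\Phi_t(Z(0,x)).
$$
Let $T_i=\partial_iZ$ and $\theta=T_1\wedge\dots\wedge T_n$. Differentiating this
relation in $t$ gives $u=\partial_tZ+u_jT_j$. By hypothesis
$b(0,x)=\tau_0(x)\theta(0,x)$ with $\tau_0>0$. So differentiating the relation in
$x_1,\dots,x_n$, taking the exterior product and using Lemma \ref{lem:flow} gives
$$
b(t,\phi_t(x))=\tau_0(x)\,\det(d\phi_t(x))\;\theta(t,\phi_t(x)).
$$
Thus \eqref{eq:inverse} holds everywhere with $(V,F)=(\partial_tf,\nabla f)$. By
Proposition \ref{prop:M}, $W$ therefore takes its values in $\cM_+$, and Lemma
\ref{lem:embed} yields
$$
(\partial_tf,\nabla f)=\cW^{-1}(W).
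$$
It follows that $f$ is $C^2$, that its graph is time-like with lift $W$, and that
$\partial_tf(0,\cdot)=f_1$. The graph is extremal by part (i). It is unique
because $W$ determines $\partial_tf$.
\end{proof}

\subsection{Local well-posedness}

We use Kato's theorem \cite{Ka}; see also \cite[Theorem 1]{IT}.

\smallskip
\emph{Let $\mathcal A_j(U)$ be symmetric matrices depending smoothly on
$U\in\R^q$, and let $s>n/2+1$. For every $U_0\in H^s(\R^n;\R^q)$ there is $t_*>0$
such that the problem $\partial_tU+\mathcal A_j(U)\partial_jU=0$, $U(0)=U_0$, has
a unique solution in $C([0,t_*];H^s)$. In this space, the solution depends
continuously on $U_0\in H^s$.}
\smallskip

With $U=W-\overline W$ and $\mathcal A_j(U)=A_j(\overline W+U)$, this is part
(iii). The proof of Theorem \ref{main} is complete. \qed

\begin{remark}
Lifts satisfy $|W|=1$, which is the reason for allowing a constant $\overline W$
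in (iii). The solutions given by (iii) have $\partial_tW$ and $\nabla W$ in
$C([0,t_*];H^{s-1})$. By the Sobolev embedding they satisfy the regularity
hypotheses of (ii). Hence any Cauchy data with
$\cW(f_1,\nabla f_0)\in\overline W+H^s$ generate a time-like extremal graph, and
this graph persists as long as the $H^s$ solution of \eqref{eq:sys} does.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BH} M. Bordemann, J. Hoppe,
{\it The dynamics of relativistic membranes II: Nonlinear waves and covariantly
reduced membrane equations,}
Phys. Lett. B 325 (1994) 359--365.

\bibitem{Br} Y. Brenier,
{\it Hydrodynamic structure of the augmented Born--Infeld equations,}
Arch. Ration. Mech. Anal. 172 (2004) 65--91.

\bibitem{BD} Y. Brenier, X. Duan,
{\it From conservative to dissipative systems through quadratic change of time,
with application to the curve-shortening flow,}
arXiv:1703.03404 (2017).

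\bibitem{Du} X. Duan,
{\it Hyperbolicity of the time-like extremal surfaces in Minkowski spaces,}
arXiv:1706.04768 (2017).

\bibitem{Ho} J. Hoppe,
{\it Canonical $3+1$ description of relativistic membranes,}
arXiv:hep-th/9407103 (1994).

\bibitem{IT} M. Ifrim, D. Tataru,
{\it Local well-posedness for quasilinear problems: a primer,}
arXiv:2008.05684 (2020).

\bibitem{Ka} T. Kato,
{\it The Cauchy problem for quasi-linear symmetric hyperbolic systems,}
Arch. Ration. Mech. Anal. 58 (1975) 181--205.

\bibitem{Qin} T. Qin,
{\it Symmetrizing nonlinear elastodynamic system,}
J. Elasticity 50 (1998) 245--252.

\end{thebibliography}

\end{document}
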